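# Unitary levels of the two-parameter diagonal coset vertex algebras

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $\mathfrak g$ be a simple Lie algebra. The commutant of the diagonal affine subalgebra in $L_k(\mathfrak g)\otimes L_l(\mathfrak g)$ is a vertex algebra depending on two parameters, and the Goddard–Kent–Olive construction shows that it is unitary when $k,l$ are positive integers. We prove the converse for every $\mathfrak g$: if $k,l>0$ are real, the natural Hermitian form on the coset is positive definite only when both levels are integers. When $l$ is an integer, we find the exact weight of the first vector of negative norm, which does not depend on $\mathfrak g$. More generally, we determine all real and complex levels at which the natural forms are positive, outside an explicit bounded set. The answer consists of the discrete series and one continuous series for each positive integer. This extends the vacuum case of the Friedan–Qiu–Shenker theorem to all diagonal cosets, including the fractional superconformal cosets and the cosets attached to the second series of parafermions.

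## 1. Introduction

The Virasoro algebra has nontrivial unitary highest weight modules with $c<1$ only when $c=1-\frac{6}{m(m+1)}$ for an integer $m\ge3$. This is the theorem of Friedan, Qiu and Shenker [FQS, La]. Goddard, Kent and Olive [GKO] realized these values in the diagonal cosets
$$\mathrm{Com}\big(L_{k+l}(\mathfrak g),\,L_k(\mathfrak g)\otimes L_l(\mathfrak g)\big)\tag{1.1}$$
with $\mathfrak g=\mathfrak{sl}_2$ and $l=1$. Their construction gives a unitary vertex algebra for every simple $\mathfrak g$ and all positive integers $k,l$.

Fixing $l$ and letting $k$ vary produces many familiar families.

1. For simply-laced $\mathfrak g$ and $l=1$, one obtains the principal $\mathcal W$-algebras [ACL].
2. For $\mathfrak g=\mathfrak{sl}_2$ and arbitrary $l$, one obtains the fractional superconformal cosets [KMQ, BNY]. The case $l=2$ is the even part of the $N=1$ algebra, and $l=4$ belongs to the spin $4/3$ algebra [FZ].
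3. For $\mathfrak g=\mathfrak{so}_N$ and $l=2$, one obtains the cosets attached to the second series of $\mathbb Z_N$ parafermions [ZF, GS].

In each family the central charge is a free parameter, and one may ask whether the coset construction accounts for all of its unitary values. For the Virasoro and $N=1$ algebras this was settled using the Kac determinant. For $\mathcal W$-algebras of type $A$, see [Mi, CTW]. Unitary levels of other $\mathcal W$-algebras are studied by Kac, Möseneder Frajria and Papi [KMP1, KMP2]. We know of no earlier converse for general $(\mathfrak g,l)$, or for two non-integral levels. One difficulty is that the cosets (1.1) have no known uniform presentation by generators and relations.

### 1.1. The two-parameter family

Let $h$ be the dual Coxeter number of $\mathfrak g$. It is convenient to use three levels
$$k_1+k_2+k_3=-2h,\qquad k_i\neq -h .$$
In Section 3 we attach to them a vertex algebra $\mathcal D=\mathcal D(k_1,k_2,k_3)$ that is symmetric in the three levels. Whenever $k_3+h\notin\mathbb Q_{>0}$, it is the commutant of the diagonal currents in $L_{k_1}(\mathfrak g)\otimes L_{k_2}(\mathfrak g)$. We also write it as $\mathcal D(k_1,k_2)$. Its central charge is
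$$c=\dim\mathfrak g\cdot\prod_{i=1}^3\frac{k_i}{k_i+h}.\tag{1.2}$$
If some $k_i=0$ then $\mathcal D=\mathbb C$, so we assume throughout that all $k_i\ne0$.

The compact real form of $\mathfrak g$ induces an invariant Hermitian form on $\mathcal D$ in two situations.

- **Real type.** All $k_i$ are real. This is the form used in [GKO].
- **Complex type.** After reordering, $k_1$ is real and $k_3=\overline{k_2}\notin[-h,\infty)$. The conjugation exchanges the last two factors.

The group $\Gamma$ of outer automorphisms of $\mathfrak g$ acts on $\mathcal D$. Passing to another real form of $\mathfrak g$ twists the Hermitian form by an element of $\Gamma$, so it does not change the form on $\mathcal D^\Gamma$.

### 1.2. Main result

Let $\mathcal E$ be the set of real triples in which either

- two levels lie in $(-h,0)$, or
- one level lies in $(0,2]$ and the other two are less than $-h$.

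This is a bounded subset of the plane.

**Theorem 1.1.** *Let $\mathfrak g$ be any simple Lie algebra.*

1. *Outside $\mathcal E$, the form of real type is positive definite if and only if two of the levels are positive integers.*
2. *The form of complex type is positive definite if and only if $k_1$ is a positive integer. In that case $k_2,k_3=-h-\frac{k_1}{2}\pm it$ with $t\in\mathbb R$.*

*Whenever positivity fails in (1) or (2), there is a vector of negative norm in $\mathcal D^\Gamma$. Hence no other real form of $\mathfrak g$ restores it.*

The main content is necessity. No triple with two positive levels belongs to $\mathcal E$. So for real $k,l>0$, the coset $\mathcal D(k,l)$ is positive definite exactly when $k,l\in\mathbb Z$. For a fixed integer $l$, the theorem takes the following form.

**Corollary 1.1.** *Fix an integer $l\geq1$, and put*
$$c_l=\frac{l\dim\mathfrak g}{l+h},\qquad c_l^*=c_l\Big(1+\frac{4h(h+l)}{l^2}\Big).$$
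*The algebra $\mathcal D(k,l)$ depends only on its central charge*
$$c=c_l\Big(1-\frac{h(h+l)}{(k+h)(k+l+h)}\Big).$$

1. *If $c<c_l$ and $c\neq 0$, its form is positive definite exactly when $c$ is attained at a positive integer $k$.*
2. *If $c_l<c\le c_l^*$, it is unitary.*
3. *If $c>c_l^*$ and $l\ge3$, its form is not positive definite.*

The theorem has three limitations. It concerns the vacuum module only. It concerns conjugations induced from $\mathfrak g$, and we do not prove that there are no others. It does not decide the points of $\mathcal E$, some of which are unitary; see Section 7.

The proof treats all levels at once, as a family over the plane. The form degenerates only along lines on which one of the affine algebras acquires a singular vector. Our main estimate, Lemma 4.2, shows that lines at non-integral levels act only in high conformal weight. A change of sign across an integral line therefore persists over a whole unit interval or square.

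Two of our tools are classical. Following signatures through a Jantzen filtration goes back to Vogan [V]. Computing the signature of BRST cohomology by the Euler–Poincaré principle is due to Frenkel, Garland and Zuckerman [FGZ], and was applied to gauged WZW models in [BH]. The BRST description of cosets appears in [KS], and the threefold symmetry of diagonal cosets in [EP]. Conjugate pairs of complex levels are familiar from complex Chern–Simons theory [W].

### 1.3. Organization

Section 2 fixes notation for affine vertex algebras. In Section 3 we define $\mathcal D$ and compute its signature character. In Section 4 we bound the weights in which its form can degenerate. Section 5 treats two positive levels, and Section 6 completes the proof of Theorem 1.1. Section 7 contains examples.

## 2. Vertex algebras

### 2.1. Affine vertex algebras

Normalize the invariant form of $\mathfrak g$ so that long roots have squared length $2$. Let $\theta$ be the highest root and $\rho$ the Weyl vector, so that $(\rho,\theta)=h-1$. Let $W$ be the Weyl group, $Q$ the root lattice, and $Q^\vee\subseteq Q$ the lattice spanned by the long roots.

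Let $K$ be the automorphism group of the compact form of $\mathfrak g$, and $G$ its identity component. Thus $\Gamma=K/G$.

For a dominant integral weight $\lambda$, let $E_\lambda$ be the irreducible $\mathfrak g$-module of highest weight $\lambda$. Let $\Delta^k(\lambda)$ be the Weyl module of level $k$, and $L_k(\lambda)$ its simple quotient. We put $V^k=\Delta^k(0)$ and $L_k=L_k(0)$, and write $I^k$ for the maximal proper submodule of $V^k$. The degree above the top space is called the *depth*.

A singular vector of weight $\lambda$ and depth $e$ in $V^k$ satisfies
$$(\lambda,\lambda+2\rho)=2(k+h)e.\tag{2.1}$$
Hence $V^k$ is simple if $k+h\notin\mathbb Q_{\ge0}$.

For an integer $n\ge1$, define the increasing function
$$\varphi_n(y)=\max_{a\in\mathbb Z_{\ge0}}\big((2a+1)y-a(a+1)n\big).$$
If $j=an+r$ with $0\le r<n$, then
$$\varphi_n(j)=a^2n+(2a+1)r=\frac{j^2}{n}+\frac{r(n-r)}{n}.\tag{2.2}$$
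In particular, $\varphi_n(j)=j$ for $n\ge j$, and $\varphi_{j-1}(j)=j+2$.

**Lemma 2.1.** *Let $N$ be a quotient of $V^l$, and suppose that $E_\lambda^*$ occurs in $N$ at depth $m$.*

1. *We have $(\lambda,\theta)\le2m$ and $|\lambda|^2\le2m^2$.*
2. *If $N=L_n$ with $n\in\mathbb Z_{\ge1}$, then $|\lambda|^2\le2nm$ and $m\ge\varphi_n\big(\tfrac12(\lambda,\theta)\big)$.*

*Moreover, for $j\geq 1$ the space $\big(E_{j\theta}\otimes(L_n)_{\varphi_n(j)}\big)^G$ is a line fixed by $K$. Here $E_{j\theta}$ is regarded as the Cartan component of the $K$-module $\mathfrak g^{\otimes j}$.*

*Proof.* The highest weight $\mu$ of $E_\lambda^*$ has the same length as $\lambda$, and the same pairing with $\theta$. It is a sum of at most $m$ roots, which gives (1).

The first inequality in (2) is [K, Proposition 11.4]. For the second, the weights of $L_n$ are invariant under the affine Weyl group. A translation sends the weight $\mu$ at depth $m$ to the weight $\mu-an\theta$ at depth $m-a(\mu,\theta)+a^2n$. Now apply the first bound in (1) to this weight.

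Write $j=an+r$ as above. The same translation sends the weight $j\theta$ at depth $\varphi_n(j)$ to the weight $r\theta$ at depth $r$, which has multiplicity one. The former weight space is spanned by
$$e_\theta(-2a-1)^r\,e_\theta(-2a+1)^n\cdots e_\theta(-3)^n\,e_\theta(-1)^n\mathbf 1 .$$
This vector is nonzero by $\mathfrak{sl}_2$-theory, and it is a highest weight vector for $\mathfrak g$. It generates a $K$-equivariant image of the Cartan component of $\mathfrak g^{\otimes j}$. That component carries a nondegenerate $K$-invariant bilinear form, which proves the last assertion. ∎

### 2.2. Signature characters

Let $J^a$ be an orthonormal basis of $i$ times the compact form. For real $k$, the module $V^k$ has a Hermitian form $B_k$ with $(J^a_m)^\dagger=J^a_{-m}$ and $B_k(\mathbf 1,\mathbf 1)=1$. It is polynomial in $k$ in a PBW basis, and its radical is $I^k$.

Suppose that a graded $K$-module with finite-dimensional pieces has an invariant Hermitian form. Its *signature character* $\operatorname{sig}$ is the graded character of its positive part minus that of its negative part. This is multiplicative under tensor products, and it is constant in continuous families of nondegenerate forms. Put
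$$P_\pm(q,g)=\prod_{m\ge1}\det\nolimits_{\mathfrak g}(1\mp q^mg)^{-1},\qquad g\in K .$$
Then $\operatorname{ch}V^k=P_+$.

As $k\to\pm\infty$, the form $B_k$ tends, after rescaling the currents, to that of a Heisenberg algebra of level $\pm1$. So $B_k$ is positive in any fixed depth for $k\gg0$. Since $B_k$ is nondegenerate for $k<-h$, we also obtain
$$\operatorname{sig}V^k=P_-\qquad(k<-h).\tag{2.3}$$

## 3. The diagonal coset and its Hermitian forms

### 3.1. Definition

We recall the relative BRST complex [FGZ]. Let $\Lambda$ be the exterior algebra on generators $b^a_{-m},c^a_{-m}$ for $m\ge1$. These have weight $m$ and ghost degrees $-1$ and $1$, respectively. For a module $M$ of level $-2h$, the complex is $(M\otimes\Lambda)^G$ with differential
$$\delta=\sum_{a,\ m\ne0}c^a_{-m}J^a_m+(\text{terms cubic in the ghosts}).$$
Denote its cohomology by $H^\bullet(M)$. If $M$ is a vertex algebra, this is a differential graded vertex algebra. We define
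$$\mathcal D(k_1,k_2,k_3)=H^0(L_{k_1}\otimes L_{k_2}\otimes L_{k_3}).$$
The three Sugawara vectors and the ghost conformal vector add up to a conformal vector of $\mathcal D$. Its central charge is $\dim\mathfrak g\,\big(1-h\sum_i(k_i+h)^{-1}\big)$, which equals (1.2).

In real type, give $M=L_{k_1}\otimes L_{k_2}\otimes L_{k_3}$ the product form. In complex type, use the form for which $J^a_m$ in the second factor is adjoint to $J^a_{-m}$ in the third. Give $\Lambda$ the form with $(b^a_m)^\dagger=b^a_{-m}$ and $(c^a_m)^\dagger=c^a_{-m}$.

These forms are nondegenerate and $\delta$ is self-adjoint. They therefore induce a nondegenerate form on cohomology, which pairs $H^i$ with $H^{-i}$. On $\mathcal D$ this is the invariant Hermitian form of the induced antilinear involution. If it is positive definite, $\mathcal D$ is unitary in the sense of [CKLW]. The conformal vector is fixed by $\Gamma$ and has norm $c/2$.

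**Proposition 3.1.** *If $V^{k_3}$ is simple, then $u\mapsto u\otimes\mathbf 1\otimes\mathbf 1$ induces an isomorphism of vertex algebras*
$$(L_{k_1}\otimes L_{k_2})^{\mathfrak g[t]}\cong\mathcal D .$$
*In real type it is an isometry. In either type, $H^i(M)=0$ for $i\ne0$.*

*Proof.* This is the semi-infinite Shapiro lemma; we recall the argument. Let $N=L_{k_1}\otimes L_{k_2}$. Filter the complex of $N\otimes V^{k_3}$ by the number of currents in $V^{k_3}$ plus the number of $b$-ghosts. The bottom term is the Chevalley–Eilenberg complex of $(\mathfrak g[t],\mathfrak g)$ with coefficients in $N$.

Filter each higher graded piece further by the number of $c$-ghosts. The leading differential is then the Koszul differential $b^a_{-m}\mapsto J^a_{-m}$, which is acyclic. Hence $H^i(M)\cong H^i(\mathfrak g[t],\mathfrak g;N)$. This identifies $H^0$ and shows that $H^i=0$ for $i<0$. The pairing gives the vanishing for $i>0$. ∎

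### 3.2. Signature of the coset

Let $K'$ be either $G$ or $K$, so that $\mathcal D^{K'}$ is $\mathcal D$ or $\mathcal D^\Gamma$. Integrals below are taken against normalized Haar measure on $K'$.

**Proposition 3.2.**

1. *In complex type, $\mathcal D^{K'}$ has the same graded dimension and the same graded signature as $(L_{k_1})^{K'}$.*
2. *In real type with $k_3<-h$,*
$$\operatorname{ch}\mathcal D^{K'}=\int\frac{\operatorname{ch}L_{k_1}\operatorname{ch}L_{k_2}}{P_+},\qquad \operatorname{sig}\mathcal D^{K'}=\int\frac{\operatorname{sig}L_{k_1}\operatorname{sig}L_{k_2}}{P_+}.$$

*Proof.* In both cases $V^{k_3}$ is simple, so the cohomology lies in degree zero. Its character is therefore the Euler characteristic of the complex. Since $\operatorname{im}\delta$ is isotropic and $\ker\delta=(\operatorname{im}\delta)^\perp$, its signature is that of the complex.

The Euler characteristic of $\Lambda$ is $P_+^{-2}$. The form on $\Lambda$ exchanges $b$ and $c$, so
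$$\operatorname{sig}\Lambda=\prod_{m\ge1}\det\nolimits_{\mathfrak g}(1-q^{2m}g^2)=(P_+P_-)^{-1}.$$
Together with (2.3), this proves (2).

In complex type, $V^{k_2}$ and $V^{k_3}$ are both simple, and the form exchanges them. The signature character of their tensor product is thus the trace of $g$ composed with the flip. This trace is $P_+(q^2,g^2)=P_+P_-$. So these two factors cancel the ghosts in both the character and the signature, which proves (1). ∎

## 4. Degeneration of the form

### 4.1. The coset functor

Let $\kappa$ be real with $\kappa+h>0$. Consider $\widehat{\mathfrak g}$-modules $M$ of level $\kappa$ that are $\mathbb Z_{\ge0}$-graded with finite-dimensional pieces. Put $\mathcal C(M)=M^{\mathfrak g[t]}$. The good behavior of cosets in this range of levels is well known; compare [CL].

**Lemma 4.1.**

1. *The functor $\mathcal C$ is exact.*
2. *If $M$ has an invariant Hermitian form, then $\mathcal C(M)$ is an orthogonal direct summand. In particular, its radical is $\mathcal C(\operatorname{rad}M)$.*
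3. *If the action on a fixed graded space $M$ depends analytically on parameters, so does each graded piece $\mathcal C(M)_d$.*
4. *If $N$ has level $\kappa-k$, then $\mathcal C(\Delta^k(\lambda)\otimes N)_m\cong(E_\lambda\otimes N_m)^G$.*

*Proof.* Let $S$ be the Sugawara operator $L_0$ on $M$. Its eigenvalues have the form
$$\frac{(\mu,\mu+2\rho)}{2(\kappa+h)}+m,\qquad \mu\text{ dominant},\quad m\in\mathbb Z_{\ge0}.$$
So they are nonnegative. A generalized eigenvector with eigenvalue $0$ is therefore killed by all positive modes. On such vectors $S$ is a positive multiple of the Casimir operator, so they are $G$-invariant. Hence $\mathcal C(M)$ is the generalized $0$-eigenspace of $S$.

This proves (1). Part (2) follows because $S$ is self-adjoint. On $M_d$, the nonzero eigenvalues of $S$ are locally bounded away from $0$ as the parameters vary. So the spectral projection is analytic, proving (3).

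Finally, $\Delta^k(\lambda)\otimes N$ is induced from the $\mathfrak g[t]$-module $E_\lambda\otimes N$. It has a filtration whose quotients are induced from the spaces $E_\lambda\otimes N_m$. Since $\mathcal C(\Delta^\kappa(\mu))$ is $\mathbb C$ for $\mu=0$ and vanishes otherwise, (4) follows. ∎

We will use the following consequence repeatedly.

> $(*)$ A composition factor $L_k(\lambda)$ with top space at depth $e$ contributes to $\mathcal C(\,\cdot\otimes N)$ only in weights $e+m$ for which $E_\lambda^*$ occurs in $N_m$.

### 4.2. The main estimate

Call a pair $(\lambda,e)$ *linked at level $k$* if $\lambda\in Q$ is dominant, $e>0$ satisfies (2.1), and
$$\lambda+\rho=w\rho+(k+h)\gamma\qquad\text{for some }w\in W,\ \gamma\in Q^\vee.\tag{4.1}$$
By the Kac–Kazhdan theorem [KK], at a noncritical level the shifted highest weights of all composition factors of a highest weight module lie in one orbit of $W\ltimes Q^\vee$. Thus every composition factor of $I^k$ gives a linked pair. If $(\mu,e')$ is linked, the same holds for the composition factors of $\Delta^k(\mu)$, with depths shifted by $e'$.

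**Lemma 4.2.** *Let $j\ge2$ be an integer, let $k>j-2$ be real, and let $(\lambda,e)$ be linked at level $k$. Then at least one of the following holds.*

- (a) *$k$ is an integer, $e\ge k+1$, and $(\lambda,\theta)\ge2(k+1)$.*
- (b) *$e\ge2j$ and $|\lambda|^2>2j^2$.*

*Proof.* In (4.1) we have $\gamma\ne0$, since $e>0$. Put $s=|\gamma|^2/2\in\mathbb Z_{\ge1}$, and let $\gamma^+$ be the dominant conjugate of $\gamma$.

The weight $\gamma^+$ occurs in $L_1$ at depth $s$, being a translate of the vacuum weight. So it is a sum of at most $s$ roots. Therefore, for every $w'\in W$,
$$|(w'\rho,\gamma)|\le(\rho,\gamma^+)\le s(h-1).$$
Equality in the last step forces $\gamma^+=s\theta$, and then $s=1$. From (2.1) and (4.1) we obtain
$$e=s(k+h)+(w\rho,\gamma)\ge s(k+1),\qquad (\lambda,\gamma)=2s(k+h)+(w\rho-\rho,\gamma)\ge2s(k+1).\tag{4.2}$$
The first inequality is strict if $s\ge2$. The second gives
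$$|\lambda|^2\ge2s(k+1)^2.\tag{4.3}$$

Suppose that $k$ is an integer, so that $k+1\ge j$. If $s=1$, then $\gamma$ is a long root and $(\lambda,\theta)\ge(\lambda,\gamma)$, so (a) holds. If $s\ge2$, then (4.2) and (4.3) give (b).

Suppose that $k$ is not an integer. Since $\lambda$ and $\rho-w\rho$ lie in $Q$, so does $(k+h)\gamma$. Hence $k$ is rational, with denominator $v\ge2$, and $\gamma\in vQ$. Nonzero elements of $Q$ have squared length at least $2/3$, so $s\ge v^2/3$. As $s$ is an integer, it follows that $s\ge v$.

We also have $k+1\ge j-1+1/v$. Now (4.2) gives
$$e>v(j-1)+1\ge2j-1,$$
so $e\ge 2j$. By (4.3),
$$\frac{|\lambda|}{\sqrt2}\ge\sqrt v\,(j-2)+\Big(\sqrt v+\frac1{\sqrt v}\Big)>j .$$
Thus (b) holds. ∎

By Lemma 2.1(1) and $(*)$, a factor of type (b) contributes to $\mathcal C(\,\cdot\otimes N)$ only in weights
$$\ge 2j+(j+1)=3j+1,\tag{4.4}$$
for any quotient $N$ of any $V^l$.

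## 5. Completeness of the discrete series

In this section $k,l>0$. By Proposition 3.1 and Lemma 4.1, $\mathcal D(k,l)$ is the quotient of $\mathcal C(V^k\otimes V^l)$ by the radical of its form. It is also the corresponding quotient of $\mathcal C(V^k\otimes L_l)$.

### 5.1. One integral level

**Theorem 5.1.** *Let $n\ge1$ and $j\ge2$ be integers, let $j-2<k<j-1$, and put*
$$d=j+\varphi_n(j).$$
*The form on $\mathcal D(k,n)$ is positive definite in weights less than $d$. In weight $d$ it has exactly one negative direction, which can be chosen in $\mathcal D(k,n)^\Gamma$.*

*Proof.* We let $k$ vary over $(j-2,\infty)$, and study the analytic family $\mathcal C^k=\mathcal C(V^k\otimes L_n)$ in weights at most $d$. Its radical is $\mathcal C(I^k\otimes L_n)$.

*Step 1: only one linked pair contributes.* Suppose that $(\lambda,e)$ is linked at level $k$, that $E_\lambda^*$ occurs in $(L_n)_m$, and that $e+m\le d$.

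Consider case (b) of Lemma 4.2. If $n\ge j$, then $d=2j$, which contradicts (4.4). If $n<j$, then Lemma 2.1(2) and (2.2) give
$$e+m>2j+\frac{j^2}n>j+\frac{j^2}n+\frac n4\ge d,$$
again a contradiction.

In case (a), Lemma 2.1(2) gives
$$e+m\ge(k+1)+\varphi_n(k+1)\ge j+\varphi_n(j)=d.$$
So equality holds throughout, and $k=j-1$, $e=j$, $m=\varphi_n(j)$. A weight at depth $j$ with $(\lambda,\theta)\ge2j$ must be $j\theta$. It has multiplicity one, and is spanned by $e_\theta(-1)^j\mathbf 1$.

It follows that the form on $\mathcal C^k$ is nondegenerate in weights less than $d$ for all $k>j-2$. It is nondegenerate in weight $d$ unless $k=j-1$. For $k\gg0$ it is positive in these weights. Hence it is positive in weights less than $d$ for all $k>j-2$, and in weight $d$ for all $k>j-1$.

*Step 2: the radical at $k=j-1$.* Up to a positive constant,
$$B_k\big(e_\theta(-1)^j\mathbf 1,\ e_\theta(-1)^j\mathbf 1\big)=k(k-1)\cdots(k-j+1).\tag{5.1}$$
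So $I=I^{j-1}$ has $L_{j-1}(j\theta)$ as a composition factor at depth $j$, with multiplicity one. By Step 1, no other factor of $I$ contributes in weight $d$. Neither does any factor of the maximal submodule of $\Delta^{j-1}(j\theta)$.

Therefore, by Lemma 4.1(4),
$$\mathcal C(I\otimes L_n)_d\cong\mathcal C\big(\Delta^{j-1}(j\theta)\otimes L_n\big)_{\varphi_n(j)}\cong\big(E_{j\theta}\otimes(L_n)_{\varphi_n(j)}\big)^G .$$
These isomorphisms are $K$-equivariant. By Lemma 2.1, the radical in weight $d$ is a line $\mathbb Cu$, and $u$ is fixed by $\Gamma$.

*Step 3: the sign changes.* Let $B'$ be the derivative of $B_k$ at $k=j-1$, restricted to $I$. This is the first Jantzen form. It is $\widehat{\mathfrak g}$-invariant: when the invariance identity for $B_k$ is differentiated, the extra terms pair a vector of $I$ under $B_{j-1}$, and so vanish.

Let $I'$ be the kernel of $B'$. Since (5.1) has a simple zero at $k=j-1$, the factor $L_{j-1}(j\theta)$ belongs to $I/I'$. Thus $u$ spans $\mathcal C((I/I')\otimes L_n)_d$. The product of $B'$ with the form of $L_n$ is nondegenerate on $(I/I')\otimes L_n$. By Lemma 4.1(2), it is nonzero on $u$.

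Extend $u$ to an analytic family of $\Gamma$-invariant vectors $u(k)\in\mathcal C^k_d$. At $k=j-1$, the vector $u$ lies in the radical of the whole module $V^k\otimes L_n$. So the derivative of the norm of $u(k)$ at this point is the nonzero number just found.

That norm is positive for $k$ slightly greater than $j-1$, and therefore negative for $k$ slightly less than $j-1$. The radical at $j-1$ is a line, so exactly one direction changes sign. By Step 1, the signatures of $\mathcal C^k_d$ and of its $\Gamma$-invariant part are constant on $(j-2,j-1)$. This proves the theorem. ∎

For $\mathfrak g=\mathfrak{sl}_2$ and $n=1$, we get $d=j(j+1)$. These are the familiar weights $6,12,20,\dots$ of the Virasoro vacuum singular vectors at $c=\frac12,\frac7{10},\frac45,\dots$.

### 5.2. Two non-integral levels

**Theorem 5.2.** *Let $0<k\le l$ be non-integers, and put $j=\lceil k\rceil+1$. Then $\mathcal D(k,l)^\Gamma$ contains a vector of negative norm of weight at most $2j+2$.*

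*Proof.* Put $n=\lceil l\rceil$, so that $n\ge j-1$. Let $d=j+\varphi_n(j)$. By (2.2), $d\le2j+2$. Consider the open square
$$\Omega=(j-2,\,j-1)\times(n-1,\,n),$$
which contains $(k,l)$.

At each point $(k',l')\in\Omega$, both levels are non-integral and greater than $j-2$. By Lemma 4.2, all composition factors of $I^{k'}$ and $I^{l'}$ are of type (b). By (4.4), they contribute only in weights at least $3j+1$, and $3j+1>2j+2$. Hence the form on $\mathcal C(V^{k'}\otimes V^{l'})_d^\Gamma$ is nondegenerate throughout $\Omega$, and its signature is constant there.

By Lemma 4.1(3), this family of Hermitian spaces extends continuously to the boundary point $(k,n)$. At that point it has a vector of negative norm, by Theorem 5.1. So it has one at nearby points of $\Omega$, and hence at every point of $\Omega$. ∎

**Corollary 5.1.** *Let $k_1,\dots,k_m>0$ be real, with $m\ge2$. The form on $(L_{k_1}\otimes\cdots\otimes L_{k_m})^{\mathfrak g[t]}$ is positive definite if and only if all $k_i$ are integers.*

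*Proof.* For integral levels the whole tensor product is positive definite [K, Chapter 11]. Conversely, the coset contains $\mathcal D(k_i,k_{i'})$ isometrically for all $i\ne i'$. Now apply Theorems 5.1 and 5.2. ∎

## 6. The remaining levels

We need one elementary observation. The series $\frac12\int_K(P_+-P_-)$ counts the $K$-invariants of odd degree in $\operatorname{Sym}(t^{-1}\mathfrak g[t^{-1}])$. Its coefficient of $q^6$ is positive, because of the invariant
$$\sum f_{abc}\,J^a_{-1}J^b_{-2}J^c_{-3},\tag{6.1}$$
where $f_{abc}$ are the structure constants of $\mathfrak g$.

**Proposition 6.1.** *In real type, suppose that $k_1>2$ and $k_2,k_3<-h$. Then $\mathcal D^\Gamma$ has a vector of negative norm in weight $6$.*

*Proof.* These inequalities define a convex region. In it, $V^{k_2}$ and $V^{k_3}$ are simple, and $k_1+k_2+h=-(k_3+h)>0$. So Lemma 4.1 applies to $V^{k_1}\otimes V^{k_2}$.

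Apply Lemma 4.2 to $I^{k_1}$ with $j=4$. Factors of type (a) contribute only in weights at least $2(k_1+1)\ge8$. Factors of type (b) contribute only in weights at least $13$. Thus $\mathcal C(V^{k_1}\otimes V^{k_2})_6$ is nondegenerate and equals $\mathcal D_6$ throughout the region. The signature of $\mathcal D^\Gamma_6$ is therefore constant.

Now take $k_1=6$. Then $\operatorname{ch}L_6=\operatorname{sig}L_6\equiv P_+\pmod{q^7}$. By Proposition 3.2(2) and (2.3),
$$\operatorname{ch}\mathcal D^\Gamma\equiv\int_KP_+,\qquad\operatorname{sig}\mathcal D^\Gamma\equiv\int_KP_-\pmod{q^7}.$$
The claim follows from (6.1). ∎

**Proposition 6.2.** *The form of complex type is positive definite if $k_1\in\mathbb Z_{\ge1}$. Otherwise $\mathcal D^\Gamma$ has a vector of negative norm.*

*Proof.* By Proposition 3.2(1), we may replace $\mathcal D$ by $(L_{k_1})^G$ and $\mathcal D^\Gamma$ by $(L_{k_1})^K$. If $k_1$ is a positive integer, these are positive definite.

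If $k_1<-h$, use (2.3) and (6.1). If $-h<k_1<0$, then $c<0$ by (1.2), and the conformal vector has negative norm.

Finally, let $k_1>0$ be a non-integer. Put $j=\lceil k_1\rceil+1$, and choose an integer $n\ge2j$. Then $\operatorname{ch}L_n=\operatorname{sig}L_n\equiv P_+\pmod{q^{n+1}}$. By Proposition 3.2(2), the spaces $\mathcal D(k_1,n)^\Gamma$ and $(L_{k_1})^K$ have the same dimension and signature in weights at most $n$. By Theorem 5.1, the first has a negative direction in weight $2j$. Hence so does the second. ∎

*Proof of Theorem 1.1.* Part (2) is Proposition 6.2. For part (1), note that the factor $k_i/(k_i+h)$ in (1.2) is negative exactly when $k_i\in(-h,0)$. If one or three levels lie in this interval, then $c<0$. If exactly two do, the triple belongs to $\mathcal E$.

Otherwise each level is either positive or less than $-h$. Both kinds occur, since the levels sum to $-2h$. If two levels are positive, apply [GKO] together with Theorems 5.1 and 5.2. If only one is positive and the triple is outside $\mathcal E$, apply Proposition 6.1. ∎

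*Proof of Corollary 1.1.* Put $x=k+h$ and $p=x(x+l)$. The three shifted levels are $l+h$, $x$ and $-x-l$. The unordered triple is determined by $p$, and hence by $c=c_l(1-h(h+l)/p)$.

The range $c<c_l$ corresponds to $p>0$, where by symmetry we may take $x>0$. The range $c_l<c\le c_l^*$ corresponds to $x\in-\frac l2+i\mathbb R$. The range $c>c_l^*$ corresponds to $x\in(-l,0)$ with $x\ne-\frac l2$. Theorem 1.1 applies in each case. ∎

## 7. Examples and remaining cases

**Example 7.1.** Let $\mathfrak g=\mathfrak{sl}_2$ and $l\ge3$. The natural form on the fractional superconformal coset with $c\neq 0$ is positive definite exactly when
$$c=\frac{3l}{l+2}\Big(1-\frac{2(l+2)}{(k+2)(k+l+2)}\Big)\ \text{ with }k\in\mathbb Z_{\ge1},\qquad\text{or}\qquad \frac{3l}{l+2}<c\le\frac{3(l+4)^2}{l(l+2)} .$$
For $l=4$ the interval is $2<c\le8$. This agrees with the change of sign at $c=8$ of the squared structure constant of the spin $4/3$ algebra [FZ].

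**Example 7.2.** Let $\mathfrak g=\mathfrak{so}_N$ with $N\ge5$, and let $l=2$. Then
$$c=(N-1)\Big(1-\frac{N(N-2)}{m(m+2)}\Big),\qquad m=k+N-2 .$$
In the range $0<c<N-1$, the form is positive definite exactly at the integers $m\ge N-1$. These are the values found in [ZF, GS]. The coset is also unitary for $N-1<c\le(N-1)^3$.

**Remark 7.1.** The set $\mathcal E$ cannot simply be removed from Theorem 1.1. For $\mathfrak g=\mathfrak{sl}_2$, $k_1=1$ and $k_2,k_3<-2$, the coset is the Virasoro algebra with $c\ge25$, which is unitary. For $\mathfrak g=\mathfrak{sl}_2$ and $k_1=k_2=-\frac12$, the realization by $\beta\gamma$-systems gives the $\mathbb Z_2$-orbifold of the rank one Heisenberg algebra, which is also unitary. We have not classified the unitary points of $\mathcal E$.
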